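\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{enumitem}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}{Question}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\cato}{CAT(0)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\gp}[3]{\langle #1,#2\rangle_{#3}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\rb}{\partial_{\infty}}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\Jac}{Jac}
\renewcommand{\leq}{\leqslant}
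\renewcommand{\geq}{\geqslant}

\title{Corner rigidity of \cato\ cube complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haslegrave, Scott, Tamitegama and Tan proved that a finite \cato\ cube complex in $\R^3$ is determined by the distances between its boundary vertices, and Chalopin and Chepoi extended this to all finite \cato\ cube complexes. We show that it is enough to know the distances between the corners, that is, the vertices lying in only one maximal cube. No corner can be left out. The result extends to arbitrary \cato\ cube complexes, finite or infinite, once the Roller boundary is added to the corners and distances are replaced by cross ratios. This removes the hypothesis on extremal vertices from a theorem of Beyrer, Fioravanti and Incerti-Medici. We also prove rigidity against competitors that satisfy no curvature condition. The graph of a finite \cato\ cube complex is the unique graph with the fewest vertices that realises its boundary distances, and a \cato\ cubulation of the $3$-ball has fewer cubes than any other cubulated $3$-manifold with the same boundary and boundary distances.
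\end{abstract}

\section{Introduction}

A classical theorem of Zaretskii~\cite{Zar} and Buneman~\cite{Bun} says that a finite tree can be recovered from the distances between its leaves. The corresponding problem in Riemannian geometry is Michel's conjecture~\cite{Michel} that a simple manifold is determined by the distances between its boundary points. This was proved for surfaces by Pestov and Uhlmann~\cite{PU}, and for nearly flat metrics by Burago and Ivanov~\cite{BI}.

Haslegrave~\cite{Has} proved discrete versions for non-positively curved triangulations and quadrangulations of the disc. Haslegrave, Scott, Tamitegama and Tan~\cite{HSTT} then showed that boundary distances, measured in the $1$-skeleton, determine every finite \cato\ cube complex that embeds in $\R^3$ or has dimension at most $2$. They conjectured that neither restriction is needed, and this was soon confirmed.

\begin{theorem}[Chalopin and Chepoi \cite{CC}]\label{thm:cc}
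Among finite \cato\ cube complexes, each is determined up to isomorphism by the distances between its boundary vertices.
\end{theorem}

Here the \emph{boundary} $\partial X$ is the union of the cubes that are a facet of exactly one cube. It is contained in the boundary used in~\cite{HSTT}. Analogous theorems hold for systolic and Helly complexes~\cite{BCC25,Blu}.

Theorem~\ref{thm:cc} uses a large amount of data, applies only to finite complexes, and compares $X$ only with other \cato\ cube complexes. It is natural to ask about all three points.

\begin{question}\label{qu:main}
Which distances are needed to determine a \cato\ cube complex? Must the complex be finite, and must its competitors be \cato?
\end{question}

A \emph{corner} is a vertex whose link is a simplex. In a finite complex, this is a vertex lying in exactly one maximal cube. The corners of a tree are its leaves. Corners are boundary vertices, but there may be far fewer of them: the grid $[0,n]^k$ has $2^k$ corners, while its boundary has about $2kn^{k-1}$ vertices. Our first result is that the corners suffice.

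\begin{theorem}\label{thm:finite}
Let $X$ and $X'$ be finite \cato\ cube complexes, and let $S$ and $S'$ be sets of vertices containing all corners of $X$ and $X'$ respectively. Then every distance-preserving bijection $S\to S'$ extends to a unique isomorphism $X\to X'$.
\end{theorem}

Every corner is needed, in every complex with an edge. Indeed, attaching a pendant edge at one corner changes the complex, but changes neither the number of corners nor the distances between the other corners. It is also not enough that every hyperplane separates two points of $S$: the leaves of $K_{1,4}$ have the same distances as four pairwise non-adjacent vertices of a $3$-cube (compare \cite[Figure~1]{BFI}). In dimension $2$ the bipartitions of $S$ cut out by hyperplanes are weakly compatible, and can be found by the split decomposition of Bandelt and Dress~\cite{BD}. The same example shows that weak compatibility fails in dimension $3$.

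An infinite complex $X$ may have no corners at all, so we add its Roller boundary $\rb X$. Call a set \emph{terminal} if it consists of $\rb X$, all the corners, and possibly some further vertices. Distances to points of $\rb X$ are infinite, and their role is taken by the cross ratio of Beyrer, Fioravanti and Incerti-Medici~\cite{BFI}. A bijection preserving it is called \emph{M\"obius}; see Section~\ref{sec:cr}. For finite complexes, M\"obius means distance-preserving. Our main theorem makes no assumption on the complexes.

\begin{theorem}\label{thm:main}
Let $X$ and $X'$ be arbitrary \cato\ cube complexes with terminal sets $S$ and $S'$. Then every M\"obius bijection $S\to S'$ extends to an isomorphism $X\to X'$.
\end{theorem}

A vertex is \emph{extremal} if some edge at it spans a square with every other edge at it. The main theorem of~\cite{BFI} says that, for complexes with no extremal vertices other than the line, a M\"obius bijection $\rb X\to\rb X'$ extends uniquely to an isomorphism. Such complexes have no corners (unless they are a single point), so Theorem~\ref{thm:main} contains both Theorem~\ref{thm:cc} and the existence part of that result. It gives more even when there are no corners: for example, every vertex of $[0,1]\times\R^2$ is extremal.

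We turn to the last part of Question~\ref{qu:main}. As observed in~\cite{HSTT}, boundary distances cannot determine $X$ among all cube complexes, because one can hide a cube inside another. We show that any such change makes the complex larger. Given a non-empty set $S$ of vertices of $X$, a \emph{realisation} of $S$ is a connected graph $G$ with $S\subseteq V(G)$ and $d_G=d_X$ on $S$.

\begin{theorem}\label{thm:graphs}
Let $X$ be a finite \cato\ cube complex with at least one edge, and let $S$ be a non-empty set of vertices. The graph of $X$ is the unique realisation of $S$ with the fewest vertices if and only if $S$ contains every extremal vertex. In that case it also has the fewest edges.
\end{theorem}

Uniqueness is up to isomorphisms fixing $S$. Extremal vertices lie on $\partial X$, so the theorem applies to the boundary. In the three-dimensional setting of~\cite{HSTT} we can also compare volumes.

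\begin{theorem}\label{thm:volume}
Let $X$ be a \cato\ cubulation of the $3$-ball. Let $Y$ be a cubulation of a compact connected $3$-manifold with $\partial Y=\partial X$ and the same boundary distances. Then $Y$ has at least as many $3$-cubes as $X$, with equality only if $Y$ is isomorphic to $X$.
\end{theorem}

These two results are discrete relatives of filling minimality~\cite{Gromov,BI}. For minimal fillings in the Helly setting we refer to the recent preprint~\cite{BCC26}, whose text we have not been able to consult. We have not been able to extend Theorem~\ref{thm:volume} to higher dimensions.

Section~\ref{sec:defns} fixes notation. Section~\ref{sec:outline} reduces Theorems~\ref{thm:finite} and~\ref{thm:main} to a statement about hyperplanes, which is proved in Sections~\ref{sec:toolbox} to~\ref{sec:nocorner}. Theorems~\ref{thm:graphs} and~\ref{thm:volume} are proved in Sections~\ref{sec:graphs} and~\ref{sec:volume}, and Section~\ref{sec:further} lists open problems.

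\section{Definitions}\label{sec:defns}

\subsection{Cube complexes and hyperplanes}

In our cube complexes, cubes are embedded and any two are disjoint or meet in a common face. A cube complex is \emph{\cato} if it is simply connected and its vertex links are flag. We write $X$ also for the vertex set, $X^1$ for the graph, and $d$ or $d_X$ for the graph metric.

Let $X$ be \cato. Each edge is \emph{dual} to one hyperplane, which is said to be \emph{adjacent} to both ends of the edge. Each hyperplane divides the vertices into two \emph{halfspaces} $\h$ and $\h^*$, its \emph{sides}. Two hyperplanes \emph{cross} if all four \emph{quadrants}, the intersections of a side of one with a side of the other, are non-empty. We use the following standard facts~\cite{Sageev,Roller,Chepoi}.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} The distance between two vertices is the number of hyperplanes separating them. Finitely many edges at a vertex span a cube if and only if their hyperplanes pairwise cross. The cubes of $X$ are exactly the cube subgraphs of $X^1$.
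\item\label{F2} If a halfspace $\h$ does not contain the vertex $p$, then $\h$ is contained in a halfspace that does not contain $p$ and whose hyperplane is adjacent to $p$.
\item\label{F3} Each hyperplane $H$ is itself a \cato\ cube complex, whose vertices are the edges dual to $H$. Its hyperplanes correspond to the hyperplanes of $X$ crossing $H$, and two of their sides meet in $H$ if and only if they meet in $X$. Every other hyperplane $K\neq H$ has all edges dual to $H$ on one side.
\end{enumerate}

Thus a vertex is a corner if and only if the hyperplanes adjacent to it pairwise cross. By \ref{F3}, it makes sense to speak of a corner of a hyperplane.

\subsection{Points at infinity}

An \emph{orientation} chooses one side of each hyperplane so that any two chosen sides meet. Let $\Xb$ be the set of orientations. A vertex is identified with the orientation choosing the sides that contain it, and the vertices are exactly the orientations that differ from a given vertex on finitely many hyperplanes~\cite{Roller}. The \emph{Roller boundary} is $\rb X=\Xb\setminus X$; it is empty if $X$ is finite.

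We regard an orientation as lying in the halfspaces it chooses. This does not change which pairs of halfspaces meet. By \ref{F2}, a vertex $p$ is separated from any other point of $\Xb$ by a hyperplane adjacent to $p$. The \emph{median} $m(x,y,z)$ of three orientations is the orientation given by majority vote on each hyperplane. For a hyperplane $H$, restricting orientations to the hyperplanes crossing $H$ gives a map $\pi_H\colon\Xb\to\overline H$ that sends vertices to vertices.

\subsection{Cross ratios}\label{sec:cr}

Write $\W(P\mid Q)$ for the set of hyperplanes separating $P$ from $Q$. The \emph{Gromov product} of $x,y\in\Xb$ at a vertex $p$ is
\[
\gp xyp=|\W(p\mid x,y)|.
\]
For vertices $x,y$ it equals $\frac12(d(p,x)+d(p,y)-d(x,y))$. We say that $x$ \emph{sees} $y$, and write $x\sim y$, if $\gp xyp$ is finite. This does not depend on $p$. Vertices see every point, and a point sees itself only if it is a vertex.

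If each of $x,y$ sees each of $z,w$, their \emph{cross ratio} is the integer
\begin{equation}\label{eq:cr}
\begin{split}
\cro(x,y,z,w)&=\gp xzp+\gp ywp-\gp xwp-\gp yzp\\
&=|\W(x,z\mid y,w)|-|\W(x,w\mid y,z)|.
\end{split}
\end{equation}
The second equality is checked one hyperplane at a time \cite[Section~3]{BFI}. A bijection between terminal sets is \emph{M\"obius} if it and its inverse preserve $\sim$, and it preserves all these cross ratios. The M\"obius bijections of~\cite{BFI} have these properties. For vertices, $\cro(x,y,x,y)=d(x,y)$, and cross ratios are in turn determined by distances.

\section{Proof overview and discussion}\label{sec:outline}

The proofs in~\cite{HSTT,CC} dismantle the complex from the outside, using the known neighbours of a vertex to update the distances after it is removed. We may know none of the neighbours of a corner, and an infinite complex may offer no place to start. We therefore recognise each hyperplane separately.

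Until the end of Section~\ref{sec:nocorner}, we work under the hypotheses of Theorem~\ref{thm:main} and use the given bijection to identify $S'$ with $S$. The \emph{trace} of a halfspace is its intersection with $S$. Several halfspaces can have the same trace, as happens in a grid. The main step is the following.

\begin{proposition}\label{prop:key}
For every $A\subseteq S$, the halfspaces of $X$ with trace $A$ and the halfspaces of $X'$ with trace $A$ form isomorphic chains under inclusion.
\end{proposition}

The idea is to look at a corner of the hyperplane $H$ itself. This is an edge of $X$, and we find $x,y\in S$ such that every geodesic from $x$ to $y$ uses it. The distances from its ends to all of $S$ can then be computed from the distances to $x$ and $y$, and this forces $X'$ to contain an edge with the same distances. In the finite case every hyperplane has a corner, and Section~\ref{sec:common} and Lemma~\ref{lem:nocorner} can be skipped.

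Vertices that disconnect an interval, and the straight paths of Section~\ref{sec:graphs}, also play a central role in~\cite{BFI}. There they are found by extending edges to straight lines, which is why extremal vertices are excluded. Lemma~\ref{lem:extend} is a form of the observation in~\cite{CC} that a farthest vertex is a corner. The way we compare distance functions in Lemma~\ref{lem:transfer} comes from the theory of injective hulls~\cite{Isbell,Dress}, which Blufstein~\cite{Blu} applied to boundaries of Helly complexes.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For one set $A$ from each complementary pair of traces, choose an isomorphism as in Proposition~\ref{prop:key}, and extend by taking complements. This gives a bijection between the halfspaces of $X$ and $X'$ that preserves traces and complements. It preserves inclusion between halfspaces with the same trace by construction, and between those with different traces by Lemma~\ref{lem:traces}\ref{tr:c}. Hence it preserves disjointness, and induces a bijection $\Xb\to\overline{X'}$ that preserves the number of hyperplanes separating two points.

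This bijection is the identity on $S$, since traces are preserved. In both complexes, the Roller boundary is the set of points of $S$ that do not see themselves. So $X$ is mapped isometrically onto $X'$, and by \ref{F1} this is an isomorphism of cube complexes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
The sets $S$ and $S'$ are terminal and the bijection is M\"obius, so it extends. For distinct vertices $p,q$, Lemma~\ref{lem:extend} gives $s\in S$ with $d(p,s)=d(p,q)+d(q,s)$. Thus a vertex is determined by its distances to $S$, and the extension is unique.
\end{proof}

\section{Technical toolbox}\label{sec:toolbox}

The results of this section hold for any \cato\ cube complex $X$ with a terminal set $S$.

\subsection{Extending geodesics}

\begin{lemma}\label{lem:extend}
For every $z\in\Xb$ and every vertex $p$, there is $s\in S$ with $\gp zsp=0$. Equivalently, every hyperplane separating $z$ from $p$ has $s$ on the side of $p$.
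\end{lemma}

\begin{proof}
Order the orientations $s$ with $\W(z\mid s)\supseteq\W(z\mid p)$ by inclusion of the sets $\W(z\mid s)$. The union of these sets along a chain again comes from an orientation, since the defining condition involves only two hyperplanes at a time. By Zorn's lemma there is a maximal $s$.

If $s\in\rb X$ we are done. Otherwise, by maximality, every hyperplane adjacent to $s$ separates $s$ from $z$. Any two such hyperplanes cross, because $s$, $z$ and the two corresponding neighbours of $s$ lie in four different quadrants. So $s$ is a corner.
\end{proof}

In particular, every finite \cato\ cube complex has a corner.

\begin{lemma}\label{lem:traces}
Let $\h$ and $\kk$ be halfspaces.
\begin{enumerate}[label=(\alph*),font=\upshape]
\item\label{tr:a} If $\h\cap\kk$ and $\h^*\cap\kk^*$ are non-empty, then both meet $S$. Hence every halfspace meets $S$, and two hyperplanes cross if and only if all four quadrants meet $S$.
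\item\label{tr:b} If $\h$ and $\kk$ have the same trace, then one contains the other.
\item\label{tr:c} If they have different traces, then $\h\subseteq\kk$ if and only if $\h\cap S\subseteq\kk\cap S$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \ref{tr:a}, apply Lemma~\ref{lem:extend} with $p$ in one of the two sets and $z$ in the other. It follows that if neither of $\h,\kk$ contains the other, then neither trace contains the other. This gives \ref{tr:b} and \ref{tr:c}.
\end{proof}

\begin{lemma}\label{lem:median}
Let $p$ be a vertex, let $z,t\in\Xb$, and let $m=m(p,z,t)$. If $z\sim t$, then $m$ is a vertex with $\gp ztm=0$. If $z\not\sim t$, then $m\in\rb X$, and $m$ sees every point seen by $z$ or by $t$.
\end{lemma}

\begin{proof}
By the definition of the median, $\W(m\mid z,t)=\emptyset$ and $\W(p\mid m)=\W(p\mid z)\cap\W(p\mid t)$. Both statements follow.
\end{proof}

\subsection{Isolating a hyperplane}

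\begin{lemma}\label{lem:gate}
Let $uv$ be an edge dual to $H$, and let $x\in\Xb$ lie on the side of $u$ and satisfy $\pi_H(x)=uv$. Then $\gp xzu=\gp xzv=0$ for every $z\in\Xb$ on the side of $v$.
\end{lemma}

\begin{proof}
Suppose that $K$ separates $u$ or $v$ from both $x$ and $z$. Then $K\neq H$, so $u$ and $v$ are on the same side of $K$. The points $u,v,x,z$ lie in four different quadrants of $H$ and $K$. So $K$ crosses $H$ and separates $x$ from $uv$, contradicting $\pi_H(x)=uv$.
\end{proof}

\begin{definition*}
A pair $(x,y)$ of points of $S$ \emph{isolates} the hyperplane $H$ if $x\sim y$, the hyperplane $H$ separates $x$ from $y$, and no hyperplane crossing $H$ does so.
\end{definition*}

\begin{lemma}\label{lem:isolate}
Let $H$ be a hyperplane.
\begin{enumerate}[label=(\alph*),font=\upshape]
\item\label{is:a} If $H$ has a corner, then some pair isolates $H$.
\item\label{is:b} If $(x,y)$ isolates $H$, then there is exactly one edge $uv$ dual to $H$ with $u$ on the side of $x$ and $\gp xyu=0$. For $p\in\{u,v\}$ and $z\in\Xb$, we have
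\[
\gp xzp=0\ \text{ if $z$ is on the side of $y$},\qquad \gp yzp=0\ \text{ if $z$ is on the side of $x$}.
\]
\end{enumerate}
\end{lemma}

We call the edge in \ref{is:b} the \emph{bridge} of $H$ for $(x,y)$.

\begin{proof}
For \ref{is:a}, let $uv$ be a corner of $H$. Let $\mathcal K$ consist of $H$ and the hyperplanes of $H$ adjacent to $uv$. These pairwise cross and are all adjacent to $u$. Reversing the choices of $u$ on $\mathcal K$ gives an orientation $z$, since any two of the resulting halfspaces contain a common vertex of an edge or square at $u$. Lemma~\ref{lem:extend}, applied to $z$ and $u$, gives $x\in S$ that agrees with $u$ on all of $\mathcal K$. So $x$ is on the side of $u$, and $\pi_H(x)=uv$ by \ref{F2} applied in $H$. In the same way there is $y\in S$ on the side of $v$ with $\pi_H(y)=uv$. By Lemma~\ref{lem:gate} we have $x\sim y$, so $(x,y)$ isolates $H$.

For \ref{is:b}, let $q$ be any vertex with $\gp xyq=0$; there is one by Lemma~\ref{lem:median}. Each hyperplane crossing $H$ has $x$ and $y$ on one side, and hence $q$ as well. So $\pi_H(x)=\pi_H(y)=\pi_H(q)$ is a vertex of $H$, that is, an edge $uv$ dual to $H$. As $q$ was arbitrary, no other edge qualifies. Lemma~\ref{lem:gate} gives the remaining statements.
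\end{proof}

\section{Hyperplanes with a corner}\label{sec:corner}

\subsection{Transferring a bridge}

We first list the properties of distances that the argument uses.

\begin{definition*}
A \emph{common distance} for $X$ and $X'$ consists of an integer $D(z,w)$ for all $z,w\in S$ with $z\sim w$, and a function $b_p\colon S\to\Z$ for each vertex $p$ of $X$ or $X'$, such that the following hold in both complexes.
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} If $z\sim w$, then $b_p(z)+b_p(w)-D(z,w)=2\gp zwp$.
\item\label{D2} If $pq$ is an edge dual to $K$, then $b_q(z)-b_p(z)$ is $-1$ for $z$ on the side of $K$ containing $q$, and $+1$ for all other $z$.
\end{enumerate}
\end{definition*}

If both complexes are finite, we simply take $D=d$ and $b_p=d(p,\cdot)$.

\begin{lemma}\label{lem:transfer}
Suppose that $X$ and $X'$ have a common distance, and that $(x,y)$ isolates a hyperplane of $X$ with bridge $uv$. Then $X'$ has an edge $u'v'$ with $b_{u'}=b_u$ and $b_{v'}=b_v$. In particular, by \textup{\ref{D2}}, the hyperplanes dual to $uv$ and $u'v'$ divide $S$ in the same way.
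\end{lemma}

\begin{proof}
Let $p\in\{u,v\}$ and $q\in X'$.

\begin{claim*}
If $b_q$ and $b_p$ agree at $x$ and $y$, then $b_q=b_p$.
\end{claim*}

Let $z\in S$. By Lemma~\ref{lem:isolate}\ref{is:b}, some $t\in\{x,y\}$ has $\gp tzp=0$. Using \ref{D1} in both complexes,
\[
b_p(z)=D(t,z)-b_p(t)=D(t,z)-b_q(t)\leq b_q(z).
\]
So $b_p\leq b_q$ on $S$. On the other hand, Lemma~\ref{lem:extend} in $X'$ gives $w\in S$ with $\gp zwq=0$, and then
\[
b_q(z)+b_q(w)=D(z,w)\leq b_p(z)+b_p(w).
\]
This forces $b_q(z)=b_p(z)$, proving the claim.

By Lemma~\ref{lem:median}, we can choose $q\in X'$ with $\gp xyq=0$. Then
\[
b_q(x)+b_q(y)=D(x,y)=b_p(x)+b_p(y).
\]
Suppose that $b_q(x)>b_p(x)$. Then $q\neq x$, as otherwise $x\sim x$ and $2b_q(x)=D(x,x)\leq2b_p(x)$. So there is an edge $qr$ whose hyperplane separates $q$ from $x$. This hyperplane has $y$ on the side of $q$, so $b_r(x)=b_q(x)-1$ and $b_r(y)=b_q(y)+1$. By \ref{D1} we still have $\gp xyr=0$. If instead $b_q(y)>b_p(y)$, we can step towards $y$ in the same way.

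Taking such steps with $p=u$, we reach a vertex $u'$ for which $b_{u'}$ agrees with $b_u$ at $x$ and $y$. Since $b_u(y)=b_v(y)+1$, one further step with $p=v$ gives a neighbour $v'$ for which $b_{v'}$ agrees with $b_v$ at $x$ and $y$. Now apply the claim.
\end{proof}

\subsection{Finding a common distance}\label{sec:common}

\begin{lemma}\label{lem:common}
If some hyperplane of $X$ or $X'$ has a corner, then $X$ and $X'$ have a common distance.
\end{lemma}

\begin{proof}
Fix vertices $o\in X$ and $o'\in X'$, and for $z\sim w$ in $S$ put $\Delta(z,w)=2\gp zwo-2\gp zw{o'}$. It suffices to find $\beta\colon S\to\Z$ with $\Delta(z,w)=\beta(z)+\beta(w)$ whenever $z\sim w$. Indeed, we may then take $D(z,w)=-2\gp zwo$ and
\[
b_p(z)=d(o,p)-2\gp pzo\quad(p\in X),\qquad b_q(z)=d(o',q)-2\gp qz{o'}-\beta(z)\quad(q\in X').
\]
Property \ref{D2} is immediate. Property \ref{D1} holds at $o$ and $o'$, and its two sides change by the same amount along every edge.

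We may assume that the hyperplane with a corner is in $X$. Let $(x,y)$ isolate it, with bridge $uv$, and let $A\ni x$ and $B\ni y$ be the traces of its sides. By Lemma~\ref{lem:isolate}\ref{is:b}, $x$ sees all of $B$ and $y$ sees all of $A$. As a first attempt, put
\[
\beta(z)=\Delta(z,y)-\Delta(x,y)\quad(z\in A),\qquad \beta(w)=\Delta(x,w)\quad(w\in B).
\]
The error $\gamma(z,w)=\Delta(z,w)-\beta(z)-\beta(w)$ is even, and vanishes on $A\times\{y\}$ and on $\{x\}\times B$. As the two complexes have the same cross ratios,
\begin{equation}\label{eq:walk}
\gamma(z_1,z_2)+\gamma(z_3,z_4)=\gamma(z_2,z_3)+\gamma(z_4,z_1)\quad\text{whenever } z_1\sim z_2\sim z_3\sim z_4\sim z_1.
\end{equation}
Applying this to $(z,w,x,y)$ shows that $\gamma(z,w)=0$ whenever $z\in A$ sees $w\in B$.

Call $z,z'\in A$ with $z\sim z'$ a \emph{visible pair} in $A$; we allow $z=z'$. If $z\sim z'\sim z''$ in $A$, then \eqref{eq:walk} applied to $(z,z',z'',y)$ gives $\gamma(z,z')=\gamma(z',z'')$. Now take any two visible pairs $z,z'$ and $t,t'$ in $A$. Either $z\sim t$, or by Lemma~\ref{lem:median} the point $m(u,z,t)$ lies in $A$ and sees both $z'$ and $t'$. In both cases $\gamma(z,z')=\gamma(t,t')$. So $\gamma$ takes a single value $\gamma_A$ on the visible pairs in $A$, and similarly a single value $\gamma_B$ on those in $B$.

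Suppose that both $A$ and $B$ contain visible pairs. We can choose one, $x_1,z_1$, in $A$ so that $x_1$ sees all of $B$. To do so, start from any visible pair $z,z'$ in $A$, and take $x,z$ if $x\sim z$, and $m(u,x,z),z'$ otherwise. Likewise choose a visible pair $y_1,w_1$ in $B$ such that $y_1$ sees all of $A$. Then \eqref{eq:walk} applied to $(x_1,z_1,y_1,w_1)$ gives $\gamma_A+\gamma_B=0$.

In all cases, then, there is an integer $c$ such that $\gamma=2c$ on visible pairs in $A$ and $\gamma=-2c$ on visible pairs in $B$. Adding $c$ to $\beta$ on $A$ and subtracting $c$ on $B$ removes the error.
\end{proof}

\section{The remaining hyperplanes}\label{sec:nocorner}

\subsection{Hyperplanes without a corner}

Such a hyperplane gives rise to edges at infinity, and these can be detected directly.

\begin{lemma}\label{lem:edgeinfty}
Let $x,y\in S$ be separated in $X$ by exactly one hyperplane, and let $\h$ be its side containing $x$. Then they are separated in $X'$ by exactly one hyperplane, and its side $\h'$ containing $x$ agrees with $\h$ on all points of $S$ that see $x$.
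\end{lemma}

\begin{proof}
The points $x$ and $y$ see the same subset $U$ of $S$. By \eqref{eq:cr} in $X$,
\begin{equation}\label{eq:ind}
\cro(x,y,z,w)=\mathbf 1_{\h}(z)-\mathbf 1_{\h}(w)\qquad(z,w\in U).
\end{equation}

Suppose that two different hyperplanes of $X'$ separate $x$ from $y$. Choose a vertex $p_0\in X'$ that agrees with $x$ on both, and a vertex $q_0$ that agrees with $y$ on both. The vertices $p=m(p_0,q_0,x)$ and $q=m(p_0,q_0,y)$ satisfy
\[
|\W(x,p\mid y,q)|\geq2,\qquad \W(x,q\mid y,p)=\emptyset.
\]
Lemma~\ref{lem:extend} gives $z,w\in U$ with $\gp yzp=\gp xwq=0$. Then $\W(x,z\mid y,w)\supseteq\W(x,p\mid y,q)$ and $\W(x,w\mid y,z)\subseteq\W(x,q\mid y,p)$. So $\cro(x,y,z,w)\geq2$, contradicting \eqref{eq:ind}.

Since $x\neq y$, exactly one hyperplane of $X'$ separates them. Thus \eqref{eq:ind} also holds for $\h'$, and $\mathbf 1_{\h}-\mathbf 1_{\h'}$ is constant on $U$. By Lemma~\ref{lem:extend}, the set $U$ meets both $\h$ and $\h^*$, so the constant is zero.
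\end{proof}

\begin{lemma}\label{lem:nocorner}
Let $\h$ be a side of a hyperplane $H$ of $X$ that has no corner. Then each of $X$ and $X'$ has exactly one halfspace with trace $\h\cap S$.
\end{lemma}

\begin{proof}
The set $\rb H$ is terminal for $H$. So by Lemma~\ref{lem:extend}, every point of $\overline H$ sees a point of $\rb H$.

Each $\xi\in\rb H$ gives two points $\xi^+\in\h$ and $\xi^-\in\h^*$ of $\rb X$. They follow $\xi$ on the hyperplanes crossing $H$, and choose the side containing $H$ for all other hyperplanes except $H$. Only $H$ separates $\xi^+$ from $\xi^-$. Computing Gromov products at a vertex adjacent to $H$, we find that $z\in\Xb$ sees $\xi^{\pm}$ if and only if $\pi_H(z)$ sees $\xi$ in $H$. By Lemma~\ref{lem:edgeinfty}, a unique halfspace $\h_\xi$ of $X'$ contains $\xi^+$ and not $\xi^-$, and it agrees with $\h$ on every $z\in S$ with $\pi_H(z)\sim\xi$.

We show that $\h_\xi=\h_\eta$ for all $\xi,\eta\in\rb H$. If $\xi\sim\eta$, then $\h_\xi$ contains $\eta^+$ and not $\eta^-$, so this holds. Otherwise choose $\xi',\eta'\in\rb H$ with $\xi\sim\xi'$ and $\eta\sim\eta'$. Lemma~\ref{lem:median} in $H$ gives $\zeta\in\rb H$ with $\xi\sim\xi'\sim\zeta\sim\eta'\sim\eta$, and we apply the first case four times.

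As every $\pi_H(z)$ sees some $\xi\in\rb H$, this one halfspace has trace $\h\cap S$. In either complex, any halfspace with this trace contains $\xi^+$ and not $\xi^-$, so there is only one.
\end{proof}

\subsection{Halfspaces with equal traces}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Every trace of a halfspace of $X$ is the trace of a halfspace of $X'$. This follows from Lemma~\ref{lem:nocorner} if the hyperplane has no corner, and from Lemmas~\ref{lem:isolate}, \ref{lem:transfer} and~\ref{lem:common} if it has one. By symmetry, the two complexes have the same set of traces.

By Lemma~\ref{lem:nocorner}, it remains to consider the trace $A$ of a side of a hyperplane that has a corner. Fix a common distance, and a pair $(x,y)$ isolating this hyperplane, with $x\in A$. By Lemma~\ref{lem:traces}\ref{tr:a}, whether two hyperplanes cross depends only on their traces. So $(x,y)$ isolates the hyperplane of every halfspace $\h$ with trace $A$, in either complex. Define the \emph{level} of $\h$ to be $b_u(x)$, where $uv$ is the bridge and $u\in\h$.

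In each complex these halfspaces form a chain, by Lemma~\ref{lem:traces}\ref{tr:b}. Suppose that $\h_1\subsetneq\h_2$ are two of them, with bridges $u_1v_1$ and $u_2v_2$. Then $v_2\notin\h_1$, and hence $u_2\notin\h_1$. So $\gp x{u_2}{u_1}=0$ by Lemma~\ref{lem:isolate}\ref{is:b}. Applying \ref{D2} along a geodesic from $u_1$ to $u_2$ gives $b_{u_2}(x)=b_{u_1}(x)+d(u_1,u_2)$. Thus the level is strictly increasing along each chain.

Given $\h$ in $X$ with bridge $uv$, take the edge $u'v'$ from Lemma~\ref{lem:transfer}. The side of its hyperplane containing $u'$ has trace $A$. By \ref{D1} we have $\gp xy{u'}=0$, so $u'v'$ is the bridge, and this halfspace has the same level as $\h$. By symmetry the two chains have the same set of levels, and so are isomorphic.
\end{proof}

\begin{remark*}
For finite $X$ the proof gives an explicit reconstruction. For $x,y\in S$ and an integer $0\leq t\leq d(x,y)$, put
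\[
f_t(z)=\max\{d(x,z)-t,\ d(y,z)-d(x,y)+t\}.
\]
Call $t$ \emph{good} if $f_t(z)+f_t(w)\geq d(z,w)$ for all $z,w\in S$. The argument for the claim in Lemma~\ref{lem:transfer} shows that $f_t$ is then the distance function of the vertex at distance $t$ from $x$ on any geodesic to $y$. So if $t$ and $t+1$ are both good, then $\{z: f_t(z)<f_{t+1}(z)\}$ is a trace. Conversely, the two ends of a bridge give consecutive good values. The number of halfspaces with trace $A$ is therefore the maximum, over pairs $(x,y)$, of the number of $t$ producing $A$. With Lemma~\ref{lem:traces}, this recovers the halfspaces and their inclusions in time polynomial in $|S|$ and the diameter.
\end{remark*}

\section{Rigidity among all graphs}\label{sec:graphs}

Let $X$ be a finite \cato\ cube complex with at least one edge. Its extremal vertices lie on $\partial X$. Indeed, suppose that the edge $e$ at $p$ spans a square with every other edge at $p$. A maximal cube $Q$ containing $p$ contains $e$, and by \ref{F1} the facet of $Q$ containing $p$ but not $e$ is a facet of no other cube.

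A walk $p_0\dotsb p_\ell$ is \emph{straight} if any two consecutive edges are distinct and do not span a square. Let $\h_i$ be the halfspace containing $p_i$ but not $p_{i-1}$. Consecutive hyperplanes are distinct and do not cross, so $\h_1\supsetneq\dotsb\supsetneq\h_\ell$. Hence a straight walk is a geodesic. If it has at least one edge, it can be prolonged at either end, keeping it straight, until that end is extremal.

\begin{lemma}\label{lem:straight}
If $p$ lies on a straight path from $x$ to $y$, then for every vertex $z$,
\[
d(p,z)=\max\{d(x,z)-d(x,p),\ d(y,z)-d(y,p)\}.
\]
\end{lemma}

\begin{proof}
Both terms are at most $d(p,z)$. Let $p=p_j$. If $j=0$ or $z\in\h_j$, then no hyperplane separates $p$ from both $x$ and $z$, and the first term equals $d(p,z)$. Otherwise $z\notin\h_i$ for all $i>j$, and the same applies with $y$.
\end{proof}

Suppose that $S$ contains all extremal vertices, and let $G$ be a realisation of $S$. A vertex $q$ of $G$ is a \emph{copy} of $p\in X$ if $p$ lies on a straight path with ends $x,y\in S$ such that $d_G(q,x)=d_X(p,x)$ and $d_G(q,y)=d_X(p,y)$. Each vertex of $S$ is a copy of itself, by means of a path of length $0$. If $P$ is a straight path with ends in $S$, then any geodesic of $G$ with the same ends consists of copies of the vertices of $P$, in order.

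\begin{lemma}\label{lem:copies}
If $q$ and $q'$ are copies of $p$ and $p'$, then $d_G(q,q')\geq d_X(p,p')$. In particular, no vertex of $G$ is a copy of two different vertices.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:straight} for $p'$ and the triangle inequality in $G$ give $d_G(q',z)\geq d_X(p',z)$ for all $z\in S$. By Lemma~\ref{lem:straight} for $p$, one end $t$ of the path that makes $q$ a copy of $p$ satisfies
\[
d_X(p,p')=d_X(t,p')-d_X(t,p)\leq d_G(t,q')-d_G(t,q)\leq d_G(q,q').\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
Suppose that $S$ contains all extremal vertices, and let $G$ be a realisation. Every edge $pp'$ of $X$ lies on a straight path with ends in $S$, so some edge of $G$ joins a copy of $p$ to a copy of $p'$. By Lemma~\ref{lem:copies}, $G$ has at least as many vertices and at least as many edges as $X$. If the numbers of vertices are equal, then each vertex of $X$ has exactly one copy, and this defines a bijection fixing $S$. It sends edges to edges, and by Lemma~\ref{lem:copies} it sends non-edges to non-edges.

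Conversely, suppose that $p\notin S$ is extremal, and that the edge $e$ at $p$ spans a square with every other edge at $p$. Delete $e$ from $X^1$, together with $p$ if it is a leaf. A geodesic between points of $S$ that uses $e$ also uses a second edge at $p$, and can be rerouted round the square that they span. So we obtain a realisation with fewer edges and no more vertices.
\end{proof}

The number of edges alone does not give uniqueness, and a realisation need not contain $X^1$. For example, split the central vertex of the grid $[0,2]^2$ into two, one on the horizontal path through it and one on the vertical path. This preserves the boundary distances and destroys every $4$-cycle.

\section{Counting cubes in three dimensions}\label{sec:volume}

In a cubulated $3$-manifold with a given boundary, the number of cubes is determined by the vertex degrees. The difficulty is that the edges at one vertex of $X$ may be shared between several copies. The next lemma shows that nothing is saved in this way. For a finite set $D$, write $w(D)=\max\{|D|-2,2\}$.

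\begin{lemma}\label{lem:cover}
Let $L$ be a flag triangulation of the $2$-sphere with $n$ vertices. Let $D_1,\dotsc,D_k$ be sets of vertices such that any two non-adjacent vertices lie together in some $D_i$. Then $\sum_i w(D_i)\geq n-2$.
\end{lemma}

\begin{proof}
If $|D_i\cap D_j|\geq2$ or $|D_j\setminus D_i|\leq2$ for some $i\neq j$, then
\[
w(D_i\cup D_j)\leq w(D_i)+|D_j\setminus D_i|\leq w(D_i)+w(D_j),
\]
and we may replace the two sets by their union. So assume that $|D_i\cap D_j|\leq1$ and $|D_j\setminus D_i|\geq3$ for all $i\neq j$. Since $L$ is flag and not a cone, every vertex has a non-neighbour and so lies in some $D_i$. This settles the case $k=1$, so let $k\geq2$.

Call a vertex \emph{private} if it lies in only one set. As $w(D)\geq|D|/2$, we are done if there are at most four private vertices. A private vertex of $D_i$ is adjacent to every vertex outside $D_i$, and there are at least three of those. Since $L$ contains no $K_{3,3}$, each set has at most two private vertices. Since $L$ contains no $K_4$, at most three sets have any.

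So we may assume that $k\geq 3$ and that $D_1$ and $D_2$ each have two private vertices. At least two vertices of $D_3$ lie outside $D_1\cup D_2$, and these six vertices span a $K_{2,2,2}$. Being flag, $L$ contains an octahedral sphere, and hence equals it. Then $n=6$ and $\sum_iw(D_i)\geq6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
Write $c(\cdot)$ for the number of $3$-cubes. The link of an interior vertex $p$ is a sphere with $2\deg p-4$ triangles. The link of a boundary vertex $p$ is a disc with $2\deg p-\deg_{\partial}p-2$ triangles, where $\deg_\partial p$ is its degree in the boundary. Each cube contributes eight triangles, so
\begin{equation}\label{eq:count}
4\bigl(c(Y)-c(X)\bigr)=\sum_{q\in Y}(\deg_Yq-2)-\sum_{p\in X}(\deg_Xp-2).
\end{equation}
We apply Section~\ref{sec:graphs} with $G=Y^1$ and $S$ the set of boundary vertices.

Let $p$ be a boundary vertex. Each edge at $p$ begins a straight path ending in $S$. So in $Y$ the vertex $p$ is adjacent to a copy of each of its neighbours in $X$, and $\deg_Yp\geq\deg_Xp$.

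Let $p$ be an interior vertex of $X$. Its copies are interior vertices of $Y$, and so have degree at least $4$. For a copy $q$, let $D_q$ be the set of neighbours of $p$ that have a copy adjacent to $q$. Then $\deg_Yq-2\geq w(D_q)$. If neighbours $a,a'$ of $p$ are non-adjacent in the link of $p$, then $apa'$ extends to a straight path with ends in $S$, so $a$ and $a'$ lie together in some $D_q$. By Lemma~\ref{lem:cover}, the sum of $\deg_Yq-2$ over the copies of $p$ is at least $\deg_Xp-2$.

Every remaining vertex of $Y$ is interior and contributes at least $2$ to \eqref{eq:count}. Hence $c(Y)\geq c(X)$.

Now suppose that $c(Y)=c(X)$. Then every vertex $q$ of $Y$ is a copy of some vertex $\rho(q)$ of $X$. The map $\rho$ fixes the boundary and, by Lemma~\ref{lem:copies}, does not increase distances. Embed $X$ in $[0,1]^{\mathcal H}$, with one coordinate for each hyperplane, and extend $\rho$ multilinearly over each cube to a map $g\colon Y\to[0,1]^{\mathcal H}$.

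For a $3$-cube $Q$ of $X$, let $g_Q\colon Y\to[0,1]^3$ consist of the coordinates of $g$ given by the three hyperplanes of $Q$. As $X$ has dimension $3$, these hyperplanes meet only in $Q$. So the corresponding projection $(X,\partial X)\to([0,1]^3,\partial[0,1]^3)$ has degree $1$ modulo $2$. It agrees with $g_Q$ on the boundary, so $g_Q$ is surjective and $\int_Y|\Jac g_Q|\geq1$.

On any cube of $Y$, each of the three partial derivatives of $g$ has $\ell^1$-norm at most $1$. The sum of the absolute values of the $3\times3$ minors of a matrix with three columns is at most the product of the $\ell^1$-norms of the columns. Thus $\sum_Q|\Jac g_Q|\leq1$ everywhere. Since $c(Y)=c(X)$, equality holds throughout every cube $C$ of $Y$, including at its vertices. So $\rho$ sends the three edges of $C$ at any vertex to three edges spanning a cube. It follows that each square of $C$ is sent to a square, and that $C$ is mapped isomorphically onto a cube of $X$. As each $g_Q$ is surjective, $\rho$ is a bijection on $3$-cubes.

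Let $Q_1$ and $Q_2$ share a square $F$, and let $C_1$ and $C_2$ be their preimages. The square of $C_1$ that maps to $F$ is not on $\partial Y$, so it lies in a second cube, which must be $C_2$. The cubes at any vertex of $X$ are connected through squares at that vertex, so each vertex of $X$ has only one preimage. Hence $\rho$ is an isomorphism.
\end{proof}

\section{Further work}\label{sec:further}

Theorems~\ref{thm:finite}, \ref{thm:main} and~\ref{thm:graphs} hold in every dimension, but Theorem~\ref{thm:volume} does not have that generality. We expect the full analogue of filling minimality to be true, with distances in the competitor allowed to be larger.

\begin{conjecture}\label{conj:filling}
Let $X$ be a \cato\ cubulation of the $n$-ball. Let $Y$ be a cubulation of a compact $n$-manifold with $\partial Y=\partial X$ and $d_Y\geq d_X$ on boundary vertices. Then $Y$ has at least as many $n$-cubes as $X$.
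\end{conjecture}

We have proved this only for $n=3$ and equal boundary distances. Our argument uses both assumptions: copies need not exist when distances increase, and for $n\geq4$ the number of facets of a link is not determined by its number of vertices.

Finally, the leaf metrics of trees are characterised by the four-point condition~\cite{Zar,Bun}. Theorem~\ref{thm:finite} identifies finite \cato\ cube complexes with a class of finite metric spaces, and one would like a similarly direct description of that class.

\begin{question}
Which finite metric spaces arise as the set of corners of a finite \cato\ cube complex of dimension at most $k$?
\end{question}

\end{document}
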